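# Exact optical signatures of a dark exciton condensate at any density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We relate the optical spectrum of a dark exciton condensate to its order parameter, with no expansion in density or in Coulomb interaction. We show that (i) a linearly polarized dark condensate pins the bright line to the chemical potential, up to the square root of the electron-hole exchange, and produces a gain line just below it; (ii) an elliptically polarized condensate produces one absorption line and one gain line, whose areas bound its two components; (iii) light alone cannot certify coherence between two separated dark clouds, but the light emitted after a short magnetic pulse measures the condensate amplitude with a known error. The bounds in (i) and (ii) become equalities in the dilute limit. They follow from spin rotations, which turn dark pairs into bright ones at no Coulomb cost.

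---

The lowest excitons of a GaAs quantum well have spin $\pm2$ and do not couple to light, so their condensate is dark [2]. A bright component has been predicted above a density threshold [3], and the luminescence reported in Ref. [4] was attributed to it. For a condensate with no such component, Combescot, Combescot, Alloing and Dubin [1] proposed two optical signatures. The blueshift of the bright absorption line should give the dark density, and the absence of Faraday effect should reveal a linear polarization. Both were obtained to first order in density. At this order only the populations enter, so an incoherent dark gas gives the same signals.

Later proposals have aimed at coherence. Shiau and Combescot [5] showed, to lowest order in density, that two colliding dark condensates produce bright fringes. Other schemes use a second, bright layer [6], phonon-induced beats [7], magnetic noise [8] or tunneling [9]. Density modulations in a driven dark condensate have been reported as evidence of coherence [10]. To our knowledge, no relation between a dark condensate and the optical spectrum has been established beyond perturbative or mean-field theory.

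In this letter, we derive such relations for one condensate at rest, from the electron-hole Hamiltonian with the full Coulomb interaction. They hold for any density, carrier masses and spin-independent disorder. They also show that the blueshift of Ref. [1] requires the exchange interaction energy to be small compared to the dark-bright splitting, which is a much stronger condition than diluteness.

Our tools are the Bogoliubov inequality [11] and its variant due to Pitaevskii and Stringari [12]. The resonance of Sec. I is an optical counterpart of Leggett's resonance in superfluid $^3$He [13], and the lines of Sec. II are massive Goldstone modes [14]. Bogoliubov modes of four-component exciton condensates [15] and gain on the ghost branch of bright condensates [16] are known. We use Bogoliubov theory only to show that our bounds are attained and to compare with Ref. [1].

**I. Absorption line of a linearly polarized dark condensate.** We place equal numbers $N$ of electrons $a$ and heavy holes $c$ on a lattice of $V$ sites, and set $\hbar=k_B=1$. The electron spin on site $r$ is $\mathbf s_r$, and the hole states $\pm3/2$ form a pseudospin $\mathbf j_r$. Their totals are $\mathbf S_e$ and $\mathbf S_h$. Dark and bright pairs are created on a site by

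$$d_+^\dagger=a_\uparrow^\dagger c_\uparrow^\dagger,\quad d_-^\dagger=a_\downarrow^\dagger c_\downarrow^\dagger,\quad b_+^\dagger=a_\downarrow^\dagger c_\uparrow^\dagger,\quad b_-^\dagger=a_\uparrow^\dagger c_\downarrow^\dagger .$$

The Hamiltonian is

$$H=H_0+H_x,\qquad H_x=-2J\sum_r s_r^zj_r^z,\qquad J\ge0. \tag{1}$$

Here $H_0$ contains the hopping, any trap or disorder potential, and the Coulomb interaction. It commutes with $\mathbf S_e$ and $\mathbf S_h$. The electron-hole exchange $H_x$ puts a free bright exciton $\delta\simeq Jf$ above a dark one, where $f$ is the probability that its two carriers share a site.

Both $N$ and $Q=S_e^z+S_h^z$ are conserved. We take the Gibbs state, at temperature $T\ge0$, of

$$K=H-\mu N-hQ-\sum_r\left(\lambda_+d_+^\dagger+\lambda_-d_-^\dagger+{\rm h.c.}\right). \tag{2}$$

The $\pm2$ excitons have chemical potentials $\mu\pm h$. The sources $\lambda_\pm\geq0$ fix the condensate phases. A dark condensate exists when $\psi_\pm=V^{-1}\sum_r\langle d_\pm\rangle$ stays nonzero as $V\to\infty$ and then $\lambda_\pm\to0$. Since $K$ conserves $S_e^z-S_h^z$, the bright amplitudes $\langle b_\pm\rangle$ vanish. The inequalities below hold for every $V$ and $\lambda_\pm$.

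Let $|m\rangle$ be the eigenstates of $K$, with energies $K_m$ and probabilities $P_m$. For two operators $X,Y$ we define

$$\rho_{XY}(\omega)=\sum_{mn}(P_m-P_n)\langle m|X|n\rangle\langle n|Y^\dagger|m\rangle\,\delta(\omega-K_n+K_m). \tag{3}$$

Its moments are $\int\rho_{XY}=\langle[X,Y^\dagger]\rangle$ and $\int\omega\rho_{XY}=\langle[X,[K,Y^\dagger]]\rangle$. Since $P_m-P_n$ has the sign of $\omega$, the Schwarz inequality gives

$$\Big|\int k\,\rho_{XY}\Big|^2\le\int |k|^2\gamma\,|\rho_{XX}|\ \int\frac{|\rho_{YY}|}{\gamma} \tag{4}$$

for any function $k(\omega)$ and any positive weight $\gamma(\omega)$. The same holds with all three integrals restricted to a frequency range.

A $\sigma_+$ probe couples to $B^\dagger=V^{-1/2}\sum_rb_+^\dagger$. Its net absorption at photon energy $\mu+\omega$ is proportional to $\rho\equiv\rho_{BB}$, a negative $\rho$ meaning gain. A frequency range $I$ contributes

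$$\alpha(I)=\int_I\frac{\rho(\omega)}{\omega}\,d\omega\ \ge0$$

to the polarizability $\alpha$ at photon energy $\mu$. The first moment $M=\int\omega\rho$ is at most $16\kappa$, where the energy $\kappa$, defined in the Supplementary Material, does not depend on $V$.

We now introduce the spin flip $S^\dagger=V^{-1/2}\sum_rs_r^-$. The commutators listed in the Supplementary Material give

$$\int\rho_{BS}=\psi_+,\qquad \int\omega\rho_{SS}=hp_e+w, \tag{5}$$

where $p_e=2\langle S_e^z\rangle/V$ and

$$w=-2\langle H_x\rangle/V+O(\lambda_\pm)\ \le\ Jn+O(\lambda_\pm),\qquad n=\langle N\rangle/V. \tag{6}$$

The first rule ties the bright pairs to the dark order parameter. The second is free of kinetic and Coulomb terms, so it is small at any density.

A linear polarization corresponds to $h=0$ and $\lambda_+=\lambda_-$. Reversing all spins then leaves $K$ unchanged and exchanges $S$ with $S^\dagger$. So $\psi_+=\psi_-\equiv\psi$ and $\rho_{SS}$ is odd, each half axis carrying $w/2$ of its first moment. We apply Eq. (4) to each half axis with $k=1$ and $\gamma=1/|\omega|$. Adding the square roots yields

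$$2|\psi|^2\le w\left[\sqrt{\alpha(\omega>0)}+\sqrt{\alpha(\omega<0)}\right]^2. \tag{7}$$

The absorption and gain spectra thus bound the condensate. Equation (7) implies $\alpha\ge|\psi|^2/w$, while frequencies $|\omega|>W$ contribute $\alpha_{\rm out}\le M/W^2$. The spectrum must therefore have a resonance within $O(\sqrt w)$ of the chemical potential.

To find the strength of this resonance, we consider the absorption and gain areas

$$A=\int_0^W\rho,\qquad G=-\int_{-W}^0\rho,$$

and the transverse spin susceptibility $\chi=\int\rho_{SS}/\omega$. On each half axis, the Schwarz inequality gives $\int|\rho_{SS}|\le\sqrt{w\chi}/2$. We split the first integral of Eq. (5) into three parts. For $0<\omega\le W$ and $-W\le\omega<0$ we use Eq. (4) with $\gamma=1$, and for $|\omega|>W$ we use it with $\gamma=1/|\omega|$. The last part is at most $\varepsilon=\sqrt{w\alpha_{\rm out}}$. For $\varepsilon<|\psi|$, we obtain

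$$\left(\sqrt A+\sqrt G\right)^2\ge Z\equiv\frac{2\,(|\psi|-\varepsilon)^2}{\sqrt{w\chi}}. \tag{8}$$

Let $f_W=A-G$ be the net area and $Z'=(\sqrt A+\sqrt G)^2$. The smaller of $A$ and $G$ equals $(Z'-|f_W|)^2/4Z'$, which increases with $Z'$. Hence

$$\min(A,G)\ge\frac{(Z-|f_W|)^2}{4Z}\qquad\text{for }Z\ge|f_W|. \tag{9}$$

Both $f_W$ and $\alpha_{\rm out}$ can be read from the measured spectrum. They can also be bounded beforehand. Since $|\int\rho|\le1$ and the area outside the window is at most $M/W$, we have $|f_W|\le1+M/W$. For $W=\Lambda\sqrt w$, this gives

$$\varepsilon\le\frac{\sqrt M}{\Lambda},\qquad \frac{|f_W|}{Z}\le\frac{(\sqrt w+M/\Lambda)\sqrt\chi}{2(|\psi|-\varepsilon)^2}.$$

Both are small for large $\Lambda$ and small $w$. Equation (9) then yields our first result.

*Suppose that, as $J\to0$, $|\psi|$ stays bounded away from zero and $\chi$ stays bounded. For any $\zeta<1$ there is a constant $\Lambda$ such that, for small $J$, the spectrum has an absorption line within $\Lambda\sqrt w$ above $\mu$ and a gain line within $\Lambda\sqrt w$ below $\mu$, with areas*

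$$A,\ G\ \ge\ \zeta\,\frac{|\psi|^2}{2\sqrt{w\chi}}. \tag{10}$$

The condition on $\chi$ excludes a gas on the verge of transverse ferromagnetism. The two areas grow at least as $J^{-1/2}$, while the area outside any fixed window stays bounded, so these lines dominate the spectrum. With $E_b$ the bright exciton energy in the empty sample, the blueshift is

$$\Delta=\mu(n,T)-E_b+O(\sqrt J) \tag{11}$$

to all orders in density. The density then follows from the equation of state. Spin-independent disorder cannot move the area (10) out of its window, since it is part of $H_0$.

We now show that these bounds are attained. In the dilute limit at $T=0$, we keep only the lowest exciton level and replace the pair operators by $\sqrt f$ times boson fields, denoted by the same letters. Spin rotations allow two contact interactions, so the spin and interaction energy per site is

$$\delta\left(|b_+|^2+|b_-|^2\right)+\tfrac12g_1n^2-g\,|d_+d_--b_+b_-|^2 . \tag{12}$$

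We take $g_1>g/2>0$. Measured from the dark exciton energy, the chemical potentials are $\mu\pm h=g_1n-gn_\mp$, where $n_\pm=|d_\pm|^2$. To second order in the bright fields, their zero-momentum part is governed by

$$\left(\delta+\tfrac12gn\right)\left(b_+^\dagger b_++b_-^\dagger b_-\right)+g\sqrt{n_+n_-}\,\left(b_+b_-+{\rm h.c.}\right).$$

A Bogoliubov transformation gives $\rho=f[u^2\delta(\omega-\Omega)-v^2\delta(\omega+\Omega)]$, with

$$\Omega^2=\delta(\delta+gn)+h^2,\qquad u^2=1+v^2=\frac12+\frac{\delta+gn/2}{2\Omega}. \tag{13}$$

For $h=0$, we have $2|\psi|^2=fn$, $w=\delta n$ and $(u+v)^2=(\delta+gn)/\Omega$. Since $S^\dagger=\sqrt{n/2}\,(b_+^\dagger+b_-)$, we also have $\chi=n/(\delta+gn)$. Substitution shows that Eqs. (7)–(9) are then equalities for every value of $gn/\delta$, once the window contains $\pm\Omega$.

In this limit, the blueshift of a linearly polarized condensate is

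$$\Delta=g_1n-\tfrac12gn+\sqrt{\delta(\delta+gn)}-\delta . \tag{14}$$

The $\sqrt J$ in Eq. (11) therefore cannot be improved. The shift of Ref. [1] corresponds to $\Delta=g_1n$, which Eq. (14) reproduces only for $gn\ll\delta$. In a single well, $g=g_1$ to first order in Coulomb interaction, and for $gn\gg\delta$ the shift tends to half that value. As an illustration, take $\delta=20\ \mu$eV [5] and $gn=100\ \mu$eV. The two lines lie $49\ \mu$eV on each side of $\mu$, and the gain line has 21% of the area of a free exciton line.

**II. Polarization of the dark condensate.** For $h=0$, spin reversal makes the $\sigma_+$ and $\sigma_-$ spectra identical. The Faraday effect then vanishes to all orders in density, whether or not the gas is condensed. Its absence is thus no evidence of a condensate. The gain line does give access to the condensate polarization, as we now show for $h>0$.

The operator $R^\dagger=[K,S^\dagger]-hS^\dagger$ is $V^{-1/2}$ times a sum of on-site terms of norm at most $J'=J+\lambda_++\lambda_-$. Equation (3) gives $\rho_{RR}=(\omega-h)^2\rho_{SS}$. The double-commutator bound of the Supplementary Material then yields

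$$\int\omega\,(\omega-h)^2\rho_{SS}\le16\kappa J'^2. \tag{15}$$

Let $I=[h-W,h+W]$ with $W<h$. We apply Eq. (4) with $\gamma=1/|\omega|$, once on $I$ and once outside it. Equations (5) and (15) give

$$|\psi_+|\le\sqrt{(hp_e+w)\,\alpha(I)}+\varepsilon',\qquad \varepsilon'=\frac{4J'\sqrt{\kappa\alpha}}{W}.$$

The absorption area $A_h$ in $I$ is at least $(h-W)\alpha(I)$.

We repeat the argument with the hole spin flip $V^{-1/2}\sum_rj_r^+$ in place of $S^\dagger$. It lowers $K$ by $h$, and its commutator with $B$ gives $\psi_-$. This bounds the gain area $G_h$ within $W$ of $\omega=-h$. With $p_h=2\langle S_h^z\rangle/V$, and whenever the differences being squared are positive,

$$A_h\ge\frac{(h-W)(|\psi_+|-\varepsilon')^2}{hp_e+w},\qquad G_h\ge\frac{(h-W)(|\psi_-|-\varepsilon')^2}{hp_h+w}. \tag{16}$$

We set $W=\Lambda J'$, and let $J'\to0$ and then $\Lambda\to\infty$. This gives our second result.

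*If $\alpha$ stays bounded as $J'\to0$, the $\sigma_+$ spectrum has an absorption line at $\mu+h$ and a gain line at $\mu-h$. Their shifts and widths are $O(J)$ at any density and temperature, and their limiting areas obey*

$$A_h\ge\frac{|\psi_+|^2}{p_e},\qquad G_h\ge\frac{|\psi_-|^2}{p_h}. \tag{17}$$

In the dilute limit, Eq. (13) gives $u^2\to n_+/(n_+-n_-)$ and $v^2\to n_-/(n_+-n_-)$ for $\delta\to0$. Both bounds are then equalities.

Their form is also exact at high density. For $J=\lambda_\pm=0$, the ground state obeys $S_e^+|\Psi\rangle=0$, since this vector would otherwise lie lower by $h$. Let $|\Psi'\rangle$ be the ground state with one more $+2$ exciton, also of highest weight. Then $S_e^-|\Psi'\rangle$ is an eigenstate of $H$ with the energy of $|\Psi'\rangle$ and with squared norm $Vp_e+1$. Moreover,

$$\langle\Psi'|S_e^+B^\dagger|\Psi\rangle=V^{-1/2}\sum_r\langle\Psi'|d_+^\dagger|\Psi\rangle\equiv\sqrt V\,\psi_+^* .$$

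The optical weight of this eigenstate is exactly $|\psi_+|^2/(p_e+1/V)$. The gain line is treated likewise with the hole spin. So Eq. (17) is an equality unless other excitations have weight at these same energies. When it is an equality and $p_e=p_h$, the ratio $G_h/A_h=|\psi_-/\psi_+|^2$ gives the polarization of the condensate itself.

**III. Measuring the coherence.** The lines found above are necessary consequences of condensation. A superselection argument, of the kind reviewed in Ref. [17], shows that light alone cannot in general provide a proof of coherence.

Consider two traps, 1 and 2, which exchange no carriers during the measurement. They may interact through Coulomb forces. Bright pairs carry no $Q$, so the part $Q_1$ of $Q$ in trap 1 commutes with $H$, with the coupling to light and with every photon observable. Any initial state $\varrho$ of the carriers therefore gives the same photon statistics as

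$$\bar\varrho=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,e^{i\varphi Q_1}\varrho\,e^{-i\varphi Q_1}. \tag{18}$$

In $\bar\varrho$, the correlation $\langle d^\dagger(r)\,d(r')\rangle$ vanishes between the traps. *No experiment with light coupled only to $b_\pm$, at any nonlinear order, can certify dark exciton coherence between the two traps.* The collision of Ref. [5] escapes this rule because the clouds merge.

For a condensate at rest, it is enough to break the conservation of $Q$ briefly. A static in-plane magnetic field is known to brighten dark excitons [18], by an amount that depends on the level splitting. A short pulse needs no such input. At $h=0$, we add the term $\theta\,y(t)S_e^x$, where $y\ge0$ has unit integral and vanishes outside $-\tau\le t\le0$.

Conservation of $S_e^z-S_h^z$ removes the $S_e^+$ part of the response. To first order in the tilt angle $\theta$, the bright amplitude that radiates at the end of the pulse is given by

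$$\psi_{\rm opt}\equiv\frac{2i\langle B\rangle}{\theta\sqrt V}=\int\hat y\,\rho_{BS},\qquad \hat y(\omega)=\int y(t)e^{i\omega t}dt .$$

We subtract the first rule of Eq. (5) and use Eq. (4) with $k=\hat y-1$ and $\gamma=1/|\omega|$. Since $|\hat y-1|\le\min(2,|\omega|\tau)$, we find

$$|\psi_{\rm opt}-\psi|^2\le w\int\min(4,\omega^2\tau^2)\,\frac{\rho(\omega)}{\omega}\,d\omega\ \le\ wM\tau^2. \tag{19}$$

*The emitted field gives the dark condensate amplitude, with an error fixed by $w$ and by the absorption spectrum.* A signal above this error proves that $\psi\ne0$. Conversely, any condensate whose amplitude exceeds twice the error gives such a signal. In the dilute limit, the two lines of Eq. (13) contribute a relative error of at most $\sqrt2\,\Omega\tau$. For the numbers of Sec. I, $1/\Omega$ is about 13 ps.

**To conclude**, the optical spectrum constrains a dark condensate at any density. For small exchange, the bright line sits at the chemical potential, a gain line accompanies it when both dark components condense, and their areas obey bounds that the dilute gas saturates. A short spin tilt turns these necessary signatures into a measurement of the order parameter.

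We have assumed equilibrium and kept only $H_x$ among the spin-dependent couplings. The existence of the condensate is a hypothesis. Equations (10) and (17) need true long-range order, which in an infinite plane requires $T=0$. The Supplementary Material extends the polarizability bound to finite samples and to algebraic order at $T>0$. We have not extended the gain bound to that case.

## Supplementary Material

*We list the commutators behind Eqs. (5) and (15), bound the double commutators, and derive a polarizability bound that needs no source term.*

**(i)** On one site, the fermion anticommutation rules give

$$[b_+,s^-]=d_+,\quad [b_+,j^+]=d_-,\quad [b_+,d_+^\dagger]=-s^+,\quad [d_+,s^-]=0,$$

and $[b_+,b_+^\dagger]=1-a_\downarrow^\dagger a_\downarrow-c_\uparrow^\dagger c_\uparrow$. Since $H_0$ commutes with both total spins,

$$[K,S_e^-]=hS_e^-+\sum_rt_r,\qquad t=2Js^-j^z+\lambda_+b_+^\dagger-\lambda_-b_-,$$

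$$[K,S_h^+]=-hS_h^++\sum_rt'_r,\qquad t'=-2Js^zj^++\lambda_-b_+^\dagger-\lambda_+b_- .$$

Both $t$ and $t'$ have norm at most $J'$. One more commutator gives

$$[s^+,t]=[j^-,t']^\dagger=4Js^zj^z+\lambda_+d_+^\dagger+\lambda_-d_- .$$

The site average of this operator is $w$, which is real by Eq. (5). Equation (6) follows because $|4s^zj^z|$ is at most the number of electrons on the site.

**(ii)** Let $q_r=n_r^e-n_r^h$, and let $v_1$ and $v_2$ be the Coulomb potentials between like and unlike carriers. Up to one-body terms, the Coulomb energy is

$$\tfrac12\sum_{rr'}v_1\,q_rq_{r'}+\sum_{rr'}(v_1-v_2)\,n_r^en_{r'}^h .$$

The first sum, which we call $U$, commutes with every on-site pair or spin operator. In the second, $v_1-v_2$ vanishes off site in a single layer or in bulk, and decays as $r^{-3}$ in a bilayer.

We can thus write $K=U+\sum_zK_z$, where each $z$ is a set of one or two sites and

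$$\kappa=\max_r\sum_{z\ni r}\|K_z\|$$

is bounded independently of $V$. Let $X^\dagger=V^{-1/2}\sum_rx_r$, where the $x_r$ are even on-site operators of norm at most $x$ that conserve $q_r$. The commutator $[x_{r'}^\dagger,[K_z,x_r]]$ vanishes unless both $r$ and $r'$ belong to $z$, and its norm is at most $4x^2\|K_z\|$. Hence

$$\int\omega\rho_{XX}\le16\kappa x^2 .$$

Taking $X=B$ gives $M\le16\kappa$, and taking $X=R$ gives Eq. (15).

**(iii)** Set $\lambda_\pm=h=0$, and divide the lattice into blocks of $L$ sites. In this part, $d$, $s$ and $s^z$ denote the averages of $d_+$, $s^-$ and $s^z$ over one block. Let $n_L$ and $\sigma_L^2$ be the means over blocks of $\langle dd^\dagger\rangle$ and $\langle ss^\dagger+(s^z)^2\rangle$. They measure dark coherence and magnetic order at the block scale.

We take $C^\dagger=LV^{-1/2}\sum_{\rm blocks}s\,d^\dagger$, which commutes with $U$. Part (i) gives

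$$\langle[B,C^\dagger]\rangle=\frac LV\sum_{\rm blocks}\langle dd^\dagger-ss^\dagger\rangle\ge n_L-\sigma_L^2 .$$

For $z$ inside a block, the operators $x=L[K_z,s]$ and $y=L[K_z,d^\dagger]$ act on $z$ only and have norm at most $4\|K_z\|$. Using $[d,s]=0$, we find

$$\begin{aligned}L^2\big[ds^\dagger,[K_z,sd^\dagger]\big]={}&d\,L[s^\dagger,x]\,d^\dagger+L[d,x]\,d^\dagger s^\dagger+x\,L[d,d^\dagger]\,s^\dagger\\&+2d\,s^zy+ds\,L[s^\dagger,y]+s\,L[d,y]\,s^\dagger .\end{aligned}$$

Each commutator multiplied by $L$ has a norm bounded independently of $L$.

Only $H_x$ contributes to the first term, where $L[s^\dagger,x]=4Js_r^zj_r^z$ has norm $J$. These terms add at most $Jn_L$ to $\langle[C,[K,C^\dagger]]\rangle$.

Every other term ends with $s^\dagger$, or contains a factor $s$ or $s^z$ that can be moved to the far left by means of $[d,s]=0$ and $[d,s^z]=d/2L$. By the Schwarz inequality, these terms add at most $c\,\kappa(\sigma_L+1/L)$, with $c$ a numerical constant.

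A set $z$ that straddles two blocks gives four double commutators. The two that involve a single block have the form above. In the other two, the outer operator commutes with the block averages and acts only on $x$ and $y$. All four are bounded by a constant times $\|K_z\|$. Let $\kappa_\partial$ be $V^{-1}\sum\|K_z\|$, the sum running over these sets.

For $n_L\ge\sigma_L^2$, Eq. (4) now gives

$$\alpha\ge\frac{(n_L-\sigma_L^2)^2}{Jn_L+c\left[\kappa(\sigma_L+1/L)+\kappa_\partial\right]} .$$

For square blocks of side $\ell$ in a bilayer, $\kappa_\partial=O(\ell^{-1}\ln\ell)$. Suppose that $\sigma_L=O(1/\ell)$ and that $n_L$ decays as $\ell^{-\eta}$ with $\eta<1$, as expected in a Kosterlitz–Thouless phase. For large blocks, the right side then behaves as $n_L/J$. At most $M/W^2$ of this polarizability lies farther than $W$ from the chemical potential.
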